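\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Regularization parameters for the self force in Schwarzschild
spacetime of any dimension: scalar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the mode-sum method for the self-force, and the regularization
parameters (RP) of Barack and Ori, from four spacetime dimensions to any
higher number. For a scalar charge on an arbitrary geodesic of the
Schwarzschild--Tangherlini black hole we give an algebraic recursion for all
the subtraction terms, and we evaluate in closed form the complete set of RP
needed in five and in six dimensions. The subtraction terms that do not depend
on the side of the limit are variational derivatives of one local worldline
action. In every even dimension the parameters $C_\alpha$ and $D_\alpha$
vanish. This remains true in any smooth spacetime, for accelerated and
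multipolar sources, and for any derivative of the field. In five dimensions
the logarithmic divergence known for static charges is absent on geodesics,
but $D_\alpha$ is not zero. We obtain it in elementary functions.
\end{abstract}

\maketitle

\section{Introduction}

A small body orbiting a black hole is pushed off a geodesic by its own field.
This {\em self-force} drives the extreme mass-ratio inspirals that LISA is
designed to observe, and in four spacetime dimensions it can now be calculated
for generic orbits \cite{Review}. The same problem in other dimensions arises
in holographic models and in dimensional regularization. It also shows which
features of the four-dimensional theory are general. There, however, little
has been available for calculating the force on a moving particle near a black
hole.

For a scalar charge $q$ the force is defined as follows. Near the worldline
the field is split as $\Phi=\Phi^S+\Phi^R$. The singular field $\Phi^S$ is
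constructed locally, the remainder $\Phi^R$ is smooth, and at a worldline
point $z$
\begin{equation}\label{self}
F^{\rm self}_\alpha=q\,\Phi^R_{,\alpha}(z).
\end{equation}
This formulation is due to Detweiler and Whiting \cite{DW}. Harte, Taylor and
Flanagan extended it to all dimensions \cite{HTF}.

The mode-sum method \cite{BO00} evaluates Eq.~(\ref{self}) from the multipole
modes of $\Phi$, after subtracting a few terms whose coefficients are the
regularization parameters (RP). Barack and Ori \cite{BO} (hereafter BO) derived
the RP for all geodesics of the four-dimensional Schwarzschild spacetime; see
also \cite{Letter}. They found that two of the four parameters, $C_\alpha$ and
$D_\alpha$, vanish. The result was extended to Kerr geodesics \cite{BOKerr}, and
to accelerated monopole particles in generic spacetimes \cite{LFW}. Terms that
speed up the convergence were obtained for circular orbits by Detweiler,
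Messaritaki and Whiting \cite{DMW}, and then for more general motion
\cite{HP,HOW,HOWKerr,Hacc,Heff}. They are known through $O(l^{-6})$ for
Schwarzschild geodesics \cite{HOW}. All of this work concerns four dimensions.

In more dimensions the field is more singular, and the high-order terms are
needed for the sum to converge at all. Beach, Poisson and Nickel \cite{BPN}
derived RP for a {\em static} charge outside a five-dimensional black hole and
found a logarithmic divergence. They left six dimensions open, because the
local expansions become much longer. The static problem was examined further in
\cite{TF,HFT}. Analytic methods for the modes of the five-dimensional black
hole have been developed recently \cite{BDF}. To our knowledge, no RP have been
given for a moving particle in any dimension above four.

In this paper we supply them. There are three results.
\begin{enumerate}
\item[(i)] A mode-sum formula, Eq.~(\ref{main}), holds in every dimension.
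In every even dimension $C_\alpha=D_\alpha=0$. This requires neither symmetry
nor geodesic motion, and it covers multipolar sources and any number of
derivatives of the field.
\item[(ii)] For planar motion in any spherically symmetric spacetime, the
subtraction terms follow to all orders from an algebraic recursion,
Eq.~(\ref{rec}). Apart from an explicit jump term, they are variational
derivatives of a local action. Equation (\ref{action}) gives its first two
orders.
\item[(iii)] For any Schwarzschild--Tangherlini geodesic these two orders are
given in closed form in Sec.~\ref{SecVIII}, with the dimension as a free
parameter. We also evaluate $D_\alpha$ in five dimensions, where it is
nonzero. This gives all the RP in five and six dimensions, and contains BO's
values as the four-dimensional case.
\end{enumerate}

Several ingredients come from earlier work. The use of parity on the sphere
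follows BO. Subtracting exact modes of powers of the chordal distance is the
device of \cite{DMW}. A local large-$l$ analysis of the reduced two-dimensional
equation was used for special orbits in \cite{BO00,B00}, and the conformal
product form of the metric was exploited in \cite{CNOW}. Obtaining a force by
varying an action built on a symmetric Green's function is Fokker's method,
which is familiar for the conservative self-force \cite{Isoyama}. Combining
these lets us avoid a high-order coordinate expansion of $\Phi^S$.

Section \ref{SecII} reviews the mode sum and states its general form, and
Sec.~\ref{SecIII} specifies the model. Section \ref{SecIV} describes the
singular field. Its multipole decomposition in Sec.~\ref{SecV} establishes
(i). We introduce adapted coordinates in Sec.~\ref{SecVI} and calculate the
modes in Sec.~\ref{SecVII}. The RP values are collected in Sec.~\ref{SecVIII},
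and Sec.~\ref{SecIX} concludes. Four appendices contain the supporting proofs
and algebra.

We set $G=c=1$ and use signature $(-,+,\ldots,+)$. The spacetime dimension is
$d+2$, where $d\ge2$ is the dimension of the spheres, and we write
\begin{equation}
\nu\equiv(d-1)/2,\qquad L\equiv l+\nu,\qquad \epsilon\equiv d-3 .
\end{equation}

\section{Reviewing the mode-sum approach}\label{SecII}

Let $(t,r,n)$ be coordinates, with $n$ on the unit sphere $S^d$. The $l$-mode
of a function ${\cal F}$ is its projection on the spherical harmonics of
degree $l$:
\begin{equation}
{\cal F}^l(t,r,n)=N_l\int c_l(\theta)\,{\cal F}(t,r,n')\,dn',\qquad
N_l=\frac{2L\,\Gamma(L+\nu)}{\Gamma(d)\,\Gamma(L-\nu+1)} .
\end{equation}
Here $dn'$ has total measure one, $\theta$ is the angle between $n$ and $n'$,
and $c_l(\theta)=C^\nu_l(\cos\theta)/C^\nu_l(1)$ is a normalized Gegenbauer
polynomial. The integer $N_l$ counts the harmonics.

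The full force is $q\Phi_{,\alpha}$. Angular derivatives are taken along
rotation generators such as $\partial_\varphi$, so that they commute with the
projection. We denote by $F^l_{\pm\alpha}$ the limits of the modes of the full
force as $z$ is approached radially from outside and from inside. A bar, as in
$\bar F^l_\alpha$, denotes the mean of the two limits. For $d=2$ the mode-sum
formula reads
\begin{equation}\label{old}
F^{\rm self}_\alpha=\sum_{l=0}^\infty\left[F^l_{\pm\alpha}
-A^{\rm BO}_{\pm\alpha}L-B^{\rm BO}_\alpha-C_\alpha/L\right]-D_\alpha .
\end{equation}

We shall show that for general $d$ it becomes
\begin{equation}\label{main}
F^{\rm self}_\alpha=\sum_{l=0}^\infty\Big[F^l_{\pm\alpha}-A_{\pm\alpha}N_l
-\sum_{k=0}^{\lfloor\nu\rfloor}B^{(k)}_\alpha Z_k(l)\Big]-D_\alpha,
\qquad
Z_k(l)\equiv N_l\,\frac{\Gamma(L-k)}{\Gamma(L+k+1)} .
\end{equation}
For odd $d$ the expression for $Z_\nu(0)$ is singular, and we define
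$Z_\nu(0)\equiv0$. Without spherical symmetry,
$F^l_{\pm\alpha}-A_{\pm\alpha}N_l$ is to be replaced by $\bar F^l_\alpha$.

At large $l$, $Z_k$ is $L^{d-2-2k}$ times a series in $L^{-2}$. For even $d$
there is therefore no $1/L$ term. For odd $d$ its role is played by
$B^{(\nu)}_\alpha Z_\nu$. For $d=2$ we have $N_l=2L$ and $Z_0=2$, so that
$A^{\rm BO}_{\pm\alpha}=2A_{\pm\alpha}$ and $B^{\rm BO}_\alpha=2B^{(0)}_\alpha$.

\section{Scalar model}\label{SecIII}

The charge moves on a smooth timelike worldline $z(\tau)$, and its field obeys
\begin{equation}\label{KG}
\Box\Phi=-\Omega_d\,q\int\delta^{d+2}[x-z(\tau)]\,(-g)^{-1/2}d\tau,
\end{equation}
where $\Omega_d$ is the area of the unit $d$-sphere. An overdot denotes
$d/d\tau$. We assume that the coordinate spheres are spacelike and that
$\dot t\ne0$. As usual, we also assume that $\Phi$ is smooth off the worldline
in a neighborhood of the sphere through $z$. Sections \ref{SecIV} and
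\ref{SecV} use no further property of the background.

Our main application is the Schwarzschild--Tangherlini metric
\begin{equation}\label{ST}
-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\mu,\qquad \mu=(r_h/r)^{d-1},
\end{equation}
for $r>r_h$. A geodesic lies in a plane, with longitude $\varphi$. Its specific
energy ${\cal E}$ and angular momentum ${\cal L}$ satisfy
$\dot r^2={\cal E}^2-f(1+{\cal L}^2/r^2)$. The calculation is local, so it
applies equally to circular, scattering and plunging orbits.

\section{Singular field: preliminaries}\label{SecIV}

Let $S(x)$ be the squared geodesic distance from $x$ to the worldline, as in
BO. It is smooth, it vanishes on the worldline, and its Hessian is positive in
the transverse directions. Appendix \ref{AppA} shows that the singular fields
of \cite{DW,HTF} have the form
\begin{equation}\label{form}
\Phi^S=\hat f\,S^{-\nu}+\hat g\ln S,
\end{equation}
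with $\hat f$ and $\hat g$ smooth, and $\hat g=0$ for even $d$. For odd $d$ the
unit of length in the logarithm is part of the definition of $\Phi^S$.

It costs nothing to treat a larger class. Consider any function
\begin{equation}\label{class}
{\cal F}={\cal F}^R+{\cal P}\,S^{-\nu}+{\cal Q}\ln S,
\end{equation}
where ${\cal F}^R$ is smooth, ${\cal P}$ and ${\cal Q}$ are linear differential
operators with smooth coefficients supported near $z$, and ${\cal Q}=0$ for
even $d$. The class contains all derivatives of $\Phi$. It also contains the
components of the Lorenz-gauge electromagnetic and linearized gravitational
fields and their derivatives, since the propagators of these fields have the
same singular structure.

Multipolar fields are included as well. They are obtained by differentiating
with respect to parameters that displace the worldline. Such a derivative of
$S$ vanishes on the worldline, so it equals $V^\alpha S_{,\alpha}$ for some
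smooth vector $V^\alpha$. The form (\ref{class}) is thus preserved.

For a geodesic in vacuum we shall need a little more. In Fermi coordinates
$x^i$ based on the geodesic, $S=x^ix^i$, and for every $d\ge2$
\begin{equation}\label{Fermi}
\Phi^S=\frac{q}{d-1}\,S^{-\nu}\left[1-\tfrac16R_{0i0j}x^ix^j
-\tfrac1{24}R_{0i0j;k}x^ix^jx^k+O(S^2\ln S)\right].
\end{equation}
This too is derived in Appendix \ref{AppA}.

\section{Multipole decomposition}\label{SecV}

Our task is to recover ${\cal F}^R(z)$ from the modes of ${\cal F}$. Appendix
\ref{AppB} shows that the two radial limits of each mode are finite. It also
shows that their mean is the mode of the restriction of ${\cal F}$ to the
sphere through $z$. Divergent integrals on that sphere are to be defined by
continuing $S^{-\lambda}$ analytically in $\lambda$, with
$\ln S=-\partial_\lambda S^{-\lambda}|_{\lambda=0}$.

Place $z$ at the pole. Let $\rho=2\sin(\theta/2)$, and let $\hat n\in S^{d-1}$
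be the direction from the pole. On the sphere $S=\rho^2\tilde S(\rho,\hat n)$,
where $\tilde S$ is smooth, positive and invariant under
$(\rho,\hat n)\to(-\rho,-\hat n)$. Every smooth function on the sphere has the
same invariance. Now ${\cal P}S^{-\lambda}$ is a finite sum of smooth
functions multiplied by $S^{-\lambda-i}$, with integer $i$. Its average over
$\hat n$ is therefore $\rho^{-2\lambda}$ times a series in integer powers of
$\rho^2$. The average of ${\cal F}-{\cal F}^R$ thus has the differentiable
asymptotic expansion
\begin{equation}\label{zonal}
\sum_{k\ge k_0}\left(\beta_k+g_k\ln\rho^2\right)\rho^{2k-2\nu},
\end{equation}
where $g_k=0$ unless $d$ is odd and $k\ge\nu$. The field and the force diverge
no faster than $\rho^{-2\nu-1}$, so for them $k_0=0$.

Only this average contributes to the modes at the pole. By Rodrigues' formula
and the beta integral, the $l$-mode of $\rho^{-2\lambda}$ at the pole is
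\begin{equation}\label{el}
e_l(\lambda)=N_l\,\frac{\Gamma(d)\,\Gamma(d/2-\lambda)}
{4^\lambda\,\Gamma(d/2)\,\Gamma(\lambda)}\,
\frac{\Gamma(l+\lambda)}{\Gamma(l+d-\lambda)} .
\end{equation}
In particular,
\begin{equation}\label{gamma}
e_l(\nu-k)=\gamma_kZ_k(l),\qquad
\gamma_k=\frac{4^k\,\Gamma(k+1/2)\,\Gamma(\nu+1)}{\sqrt\pi\,\Gamma(\nu-k)},
\qquad \gamma_0=\nu,\quad\gamma_1=\nu\epsilon .
\end{equation}
The partial sums are
\begin{equation}\label{tele}
\sum_{l=0}^{l_*}e_l(\lambda)=
\frac{\Gamma(d/2-\lambda)}{4^\lambda\,\Gamma(d/2)\,\Gamma(\lambda+1)}\,
\frac{\Gamma(l_*+d)\,\Gamma(l_*+1+\lambda)}{l_*!\;\Gamma(l_*+d-\lambda)} .
\end{equation}
To verify this, subtract consecutive values and use
$(l+d-1)(l+\lambda)-l(l+d-\lambda-1)=\lambda(2l+d-1)$. By Stirling's series,
the right-hand side is $\hat L^{2\lambda}$ times a series in $\hat L^{-2}$,
where $\hat L=l_*+d/2$. It follows that the modes of each term of
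(\ref{zonal}) with $k>\nu$ add up to zero.

Now remove a large number of the terms (\ref{zonal}) from the averaged
${\cal F}$. What is left has as many continuous derivatives on the sphere as we
please, and it equals ${\cal F}^R(z)$ at the pole. Its modes decay as a high
power of $l$ and sum to ${\cal F}^R(z)$. The terms with $k>\nu$ may be
restored without changing this sum.

For even $d$, $\nu$ is not an integer. With $B^{(k)}=\gamma_k\beta_k$ we
conclude that
\begin{equation}\label{even}
{\cal F}^R(z)=\sum_{l=0}^\infty\Big[\bar{\cal F}^l
-\sum_{k_0\le k<\nu}B^{(k)}Z_k(l)\Big].
\end{equation}
This is Eq.~(\ref{main}) with $D_\alpha=0$. Any further terms $B^{(k)}Z_k$ may
also be subtracted, and each gains two powers of $L$ in convergence.
Equivalently, $\sum_{l\le l_*}\bar{\cal F}^l$ is asymptotic to ${\cal F}^R(z)$
plus a series in {\em odd} powers of $\hat L$.

For odd $d$ the term $k=\nu$, namely $\beta_\nu+g_\nu\ln\rho^2$, must be
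removed too. Differentiating Eq.~(\ref{el}) at $\lambda=0$ shows that the modes
of $\ln\rho^2$ are $-\Gamma(d)Z_\nu(l)$ for $l\ge1$. The $l=0$ mode is
$\ln4+\Psi(d/2)-\Psi(d)$, where $\Psi=\Gamma'/\Gamma$. We obtain
Eq.~(\ref{main}) with
\begin{equation}\label{odd}
B^{(\nu)}=-\Gamma(d)\,g_\nu,\qquad
D=\beta_\nu+g_\nu\left[\ln4+\Psi(d/2)-\Psi(d)\right].
\end{equation}

In both cases $\bar{\cal F}^l$ has the large-$l$ expansion
$\sum_kB^{(k)}Z_k(l)$. The $B^{(k)}$ can therefore be read off from the
asymptotics of the modes, which we turn to next.

\section{Adapted coordinate system}\label{SecVI}

Consider now any spherically symmetric metric, possibly time dependent, and
write it as $r^2(h_{ab}dx^adx^b+d\Omega^2)$. Let the worldline be planar, but
not necessarily geodesic. Its projection is a timelike curve of the
two-dimensional metric $h_{ab}$. Let $s$ be proper time along that curve and
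$\xi$ the signed distance from it, both measured with $h_{ab}$. Then
\begin{equation}
h_{ab}dx^adx^b=-\Xi^2ds^2+d\xi^2,\qquad
\Xi=1+\kappa\xi-\tfrac12K\xi^2+O(\xi^3).
\end{equation}
Here $\kappa(s)$ is the acceleration of the curve and $K$ is half the Ricci
scalar of $h_{ab}$. From now on a prime denotes $d/ds$. With $\varphi_p(s)$ the
particle's longitude, define
\begin{equation}
v=\varphi_p',\qquad w=v^2<1,\qquad u=1-w,\qquad
p=r'/r,\qquad e=\partial_\xi\ln r ,
\end{equation}
so that $d\tau=r\sqrt u\,ds$.

Put $\psi=r^{d/2}\Phi$. The spherical Laplacian has eigenvalue $\nu^2-L^2$, so
in the orbital plane Eq.~(\ref{KG}) reduces to
\begin{equation}\label{2D}
\left[\Xi^{-1}\partial_s\,\Xi^{-1}\partial_s-\Xi^{-1}\partial_\xi\,\Xi\,
\partial_\xi+L^2+U\right]\psi^l=N_l\,j(s)\,\delta(\xi)\,
c_l\big(\varphi_p(s)-\varphi\big),
\end{equation}
where
\begin{equation}
U=r^{-d/2}\Box_hr^{d/2}-\nu^2,\qquad j=q\,r^{1-d/2}\sqrt u .
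\end{equation}
This is a two-dimensional Klein--Gordon equation with a large mass $L$. We
shall use the abbreviations
\begin{equation}
{\cal N}=q\,r^{-d/2}j=q^2r^{1-d}\sqrt u,\qquad a=j'/j,\qquad b=v'/v .
\end{equation}
Expressions containing $1/v$ will have finite limits at $v=0$.

\section{Investigating the $\lowercase{l}$-modes of the force}\label{SecVII}

\subsection{Calculating $A_{\pm\alpha}$}

By Eq.~(\ref{2D}), $\psi^l$ is continuous at the particle and $\psi^l_{,\xi}$
jumps by $-N_lj$. Hence
$F^l_{\pm\alpha}=\bar F^l_\alpha+A_{\pm\alpha}N_l$ holds exactly, with
\begin{equation}\label{Axi}
A_{\pm\xi}=\mp{\cal N}/2,\qquad A_{\pm s}=A_{\pm\varphi}=0 .
\end{equation}
Together with Sec.~\ref{SecV}, this completes the derivation of
Eq.~(\ref{main}).

\subsection{Calculating $B^{(k)}_\alpha$ to all orders}

The Fourier coefficients of $c_l$ are nonnegative, even in $m$, zero for
$|m|>l$, and add up to one. We can therefore write
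$c_l(\theta)=\langle{\rm e}^{im\theta}\rangle$, where the brackets denote an
average over $m$. We seek a solution
\begin{equation}\label{ansatz}
\psi^l\simeq N_l\Big\langle{\rm e}^{im(\varphi_p(s)-\varphi)}
\int\frac{d\eta}{2\pi}\,{\rm e}^{i\eta\xi}\sum_{n\ge0}\psi_n(s;\eta,m,L)
\Big\rangle .
\end{equation}
Expand the operator in Eq.~(\ref{2D}) in powers of $\xi$, and substitute
$\partial_s\to\partial_s+imv$, $\partial_\xi\to i\eta$ and
$\xi\to i\partial_\eta$. Let ${\cal O}_n$ collect the terms that raise the
degree of homogeneity in $(\eta,m,L)$ by $2-n$. Then
\begin{equation}\label{rec}
{\cal O}_0=L^2+\eta^2-m^2v^2,\qquad \psi_0=\frac{j}{{\cal O}_0},\qquad
\psi_n=-\frac1{{\cal O}_0}\sum_{i=1}^n{\cal O}_i\,\psi_{n-i}.
\end{equation}
Because the worldline is timelike, ${\cal O}_0\ge\eta^2+uL^2$ never vanishes.
Appendix \ref{AppC} proves that (\ref{ansatz}) is the asymptotic expansion of
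the true mode and of its first derivatives.

Each $\psi_n$ is a rational function of $\eta$, $m$ and $L^2$, homogeneous of
degree $-2-n$. It therefore acquires the factor $(-1)^n$ under
$(\eta,m)\to(-\eta,-m)$. To get the field or its mean gradient at the particle,
we act on $\psi_n$ with $1$, $i\eta$, $-im$ or $\partial_s+imv$. We then
integrate symmetrically over $\eta$ and average over $m$. Only terms even in
both $\eta$ and $m$ survive. The $\eta$ integrals are elementary. They leave,
for each $k\ge0$, finitely many terms of the form
\begin{equation}\label{terms}
L^{-1-2k}\,y^{2i}(1-wy^2)^{-n-1/2},\qquad y\equiv m/L,\quad 0\le i\le n,
\end{equation}
with coefficients that are local on the worldline.

Let $\vartheta=v\partial_v$. Each function of $y$ in (\ref{terms}) is $w^{-i}$
times a polynomial in $\vartheta$ acting on $(1-wy^2)^{-1/2}$. Only one average
is therefore needed. Appendix \ref{AppC} shows that
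\begin{equation}\label{avg}
\big\langle(1-wy^2)^{-1/2}\big\rangle\simeq
\Big[1-\frac{\nu\,\vartheta(\vartheta+3\nu-2)}{6L^2}+\cdots\Big]H,
\qquad H\equiv{}_2F_1\big(\tfrac12,\tfrac12;\tfrac d2;w\big).
\end{equation}
The dots stand for higher powers of $L^{-2}$, multiplied by polynomials in
$\vartheta$ that are determined recursively there. We define
\begin{equation}
Y=(\vartheta+1)H={}_2F_1\big(\tfrac32,\tfrac12;\tfrac d2;w\big),\qquad
G=\vartheta H=Y-H,\qquad X=(\vartheta+1)Y,\qquad X_n=\vartheta^nX .
\end{equation}
The hypergeometric equation for $H$ takes the form
\begin{equation}\label{hyp}
uX=Y-\epsilon G .
\end{equation}
It reduces every $\vartheta^nH$ to $H$ and $Y$. Thus, in any dimension, each
$B^{(k)}_\alpha$ is obtained in finitely many algebraic steps, and it is a
combination of the same two functions $H$ and $Y$.

\subsection{Calculating the field through $O(L^{-3})$}

Let $\omega=mv$, $\Pi=(L^2-\omega^2)^{1/2}$ and $g(\omega)=1/(2\Pi)$. At
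$\xi=0$ the term $\psi_0$ gives $jg$. The term $\psi_1$ does not contribute to
the field. In $\psi_2$, the terms linear in $\kappa$ or $\kappa'$ are odd under
$\xi\to-\xi$ and drop out. Counting derivatives, two kinds of terms remain.

The first kind is proportional to $U$, $K$ or $\kappa^2$, with no further
derivatives. It can be calculated with everything independent of $s$. Setting
$\psi=\Xi^{-1/2}\tilde\psi$ gives
\[
-\tilde\psi_{,\xi\xi}+{\cal V}\tilde\psi=j\delta(\xi),\qquad
{\cal V}=L^2-\omega^2/\Xi^2+U+\Xi^{-1/2}(\Xi^{1/2})_{,\xi\xi}.
\]
The WKB solution has
$\tilde\psi(0)=\frac j2{\cal V}^{-1/2}[1-{\cal V}_{,\xi\xi}/(8{\cal V}^2)
+5{\cal V}_{,\xi}^2/(32{\cal V}^3)+\cdots]$. Its second-order part is
\begin{equation}\label{kind1}
j\left[\frac{2K+\kappa^2-4U}{16\Pi^3}+\frac{(K+3\kappa^2)\omega^2}{8\Pi^5}
+\frac{5\kappa^2\omega^4}{16\Pi^7}\right].
\end{equation}

The second kind contains derivatives of $j$ and $v$. It can be calculated with
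$\Xi=1$ and $U=0$. The field at $\xi=0$ is then
$g(-i\partial_s)(j\,{\rm e}^{im\varphi_p})$. Taylor expansion of the amplitude
and phase gives the second-order part
\begin{equation}\label{kind2}
-\tfrac12j''g_{,\omega\omega}
-\left(\tfrac12j'\omega'+\tfrac16j\omega''\right)g_{,\omega\omega\omega}
-\tfrac18j\,\omega'^2g_{,\omega\omega\omega\omega}.
\end{equation}

At leading order,
\[
L^3\langle\Pi^{-3}\rangle=Y,\quad
L^3\langle\omega^2\Pi^{-5}\rangle=\tfrac13\vartheta Y,\quad
L^3\langle\omega^4\Pi^{-7}\rangle=\tfrac1{15}\vartheta(\vartheta-2)Y,\quad
L^3\langle g_{,\omega\omega}\rangle=\tfrac12X .
\]
We add the averages of (\ref{kind1}) and (\ref{kind2}) to $\langle jg\rangle$,
which is given by Eq.~(\ref{avg}). The result is
\begin{equation}\label{field}
\psi^l(z)=N_l\,j\left[\frac H{2L}+\frac{E_j}{96L^3}+O(L^{-5})\right],
\end{equation}
with
\begin{align}
E_j&=2Q-24(a^2+a')X-(24ab+8b'+2b^2)X_1-6b^2X_2,\label{Ej}\\
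Q&=-4\nu\,\vartheta(\vartheta+3\nu-2)H-12UY+2K(\vartheta+3)Y
+\kappa^2(\vartheta+3)X .\label{Q}
\end{align}

\subsection{Calculating $B^{(0)}_\alpha$ and $B^{(1)}_\alpha$}

A direct calculation of $B^{(1)}_\alpha$ would require $\psi_3$. A variational
argument avoids this. Cut $j$ off smoothly outside a short interval. Let
$\psi^l$ be the half-retarded, half-advanced solution, which has the same
expansion (\ref{ansatz}), and define
$W_l=\frac12\int j\,\psi^l(z(s))\,ds$.

The symmetric Green's function of Eq.~(\ref{2D}) is a smooth symmetric
function multiplied by a step function at the light cone. The step equals one
for every pair of points on a timelike curve, so $W_l$ is a smooth functional
of the worldline. In the gradient of $\psi^l$ the step produces only the terms
(\ref{Axi}), which cancel in the mean. For a displacement of the worldline at
fixed $j\,ds$ we therefore have
\begin{equation}\label{var}
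\delta W_l=\int j\left(\psi^l_{,\varphi}\,\delta\varphi_p
+\bar\psi^l_{,\xi}\,\delta\xi\right)ds .
\end{equation}
All our expansions are uniform over a compact family of worldlines. Integrating
Eq.~(\ref{var}) along such a family shows that it holds at each order in $1/L$
separately. Hence the RP of every order come from varying a local action.

Substituting Eq.~(\ref{field}) and integrating by parts, we find
\begin{equation}\label{action}
W_l=N_l\int j^2\left[\frac H{4L}+\frac\Lambda{96L^3}+O(L^{-5})\right]ds,
\qquad
\Lambda=Q+12a^2X+8abX_1+b^2(X_2-X_1).
\end{equation}
The Euler--Lagrange derivative of $j^2\Lambda$ with respect to $\ln j$ is
$j^2E_j$, as it must be. With respect to $\ln v$ it is $j^2E_v$, where
\begin{equation}\label{Ev}
E_v=\vartheta Q-(4a^2+8a')X_1-(4ab+2b')(X_2-X_1)-b^2(X_3-X_2).
\end{equation}
A normal displacement multiplies $ds$ by $1+\kappa\,\delta\xi$. It multiplies
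$j$, $v$ and $d/ds$ by $1-\kappa\,\delta\xi$, and it changes $\kappa$ by
$\delta\xi''-(K+\kappa^2)\delta\xi$. The corresponding derivative of
$j^2\Lambda$ is $j^2E_\xi$, where
\begin{equation}\label{Exi}
E_\xi=\kappa(2Q-\Lambda-E_j-E_v)+j^{-2}(j^2\Lambda_\kappa)''
-(K+\kappa^2)\Lambda_\kappa-12\,U_{,\xi}Y+2K_{,\xi}(\vartheta+3)Y
\end{equation}
and $\Lambda_\kappa=2\kappa(\vartheta+3)X$.

Recall that $\Phi=r^{-d/2}\psi$, $Z_0=N_l/L$ and $Z_1=N_l/(L^3-L)$. Denoting by
$B^{(k)}_\Phi$ the RP of $q\Phi$, we obtain
\begin{equation}\label{general}
\begin{aligned}
B^{(0)}_\Phi&=\frac{\cal N}2H,&
B^{(0)}_\xi&=-\frac{\cal N}4(\kappa Y+d\,eH),&
B^{(0)}_\varphi&=-\frac{\cal N}{4j^2}\Big(\frac{j^2G}v\Big)',\\
B^{(1)}_\Phi&=\frac{\cal N}{96}E_j,&
B^{(1)}_\xi&=\frac{\cal N}{96}\Big(E_\xi-\frac d2\,eE_j\Big),&
B^{(1)}_\varphi&=-\frac{\cal N}{96j^2}\Big(\frac{j^2E_v}v\Big)' .
\end{aligned}
\end{equation}
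The chain rule along the worldline gives the last component,
\begin{equation}\label{Bs}
B^{(k)}_s=\big(B^{(k)}_\Phi\big)'-vB^{(k)}_\varphi .
\end{equation}
Components normal to the orbital plane vanish by reflection symmetry. These
formulas hold for arbitrary planar motion in any spherically symmetric
spacetime. Appendix \ref{AppD} evaluates them on the geodesics of the metric
(\ref{ST}).

\subsection{Calculating $D_\alpha$ in five dimensions}\label{SecD}

For a geodesic with $d=3$, the remainder in Eq.~(\ref{Fermi}) has vanishing
gradient at $z$. Hence $g_1=0$, and Eq.~(\ref{odd}) gives $B^{(1)}_\alpha=0$ and
$D_\alpha=\beta_1$. The constant $\beta_1$ is invisible in the large-$l$
expansion at $d=3$. We can nevertheless find it from the dependence on $d$.

Choose units in which $r=1$ at $z$, and fix $\mu$, $\dot r$ and ${\cal L}$. For
every $d$, $\beta_1$ is determined by the terms displayed in
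Eq.~(\ref{Fermi}). By symmetry about the orbital plane, these can be evaluated
on a totally geodesic four-dimensional submanifold containing the orbit. Its
metric is (\ref{ST}) with a two-sphere, and $d$ enters only through $f(r)$. The
Taylor coefficients at $z$ of $S$, and of the bracket in Eq.~(\ref{Fermi}), are
therefore polynomials in $d$.

On the sphere through $z$ we have
$S=\rho^2(1+{\cal L}^2\cos^2\!\chi)+O(\rho^3)$, where $\chi$ is the angle
between $\hat n$ and the orbit's great circle. Thus $(d-1)\beta_1$ is a finite
sum of averages over $S^{d-1}$ of
\[
\cos^{2i}\!\chi\;(1+{\cal L}^2\cos^2\!\chi)^{-\nu-n},
\]
with coefficients polynomial in $d$. The average of $\cos^{2i}\!\chi$ is
$(1/2)_i/(d/2)_i$, in Pochhammer's notation. Consequently each Taylor
coefficient of $\beta_1$ in ${\cal L}$ is a rational function of $d$, regular
at $d=3$.

The Taylor coefficients of $B^{(1)}_\alpha$, as given by Eqs.~(\ref{general})
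and (\ref{Bs}), are also rational in $d$. By Eq.~(\ref{gamma}), the relation
$B^{(1)}_\alpha=\nu\epsilon\beta_1$ holds for all even $d$. Two rational
functions that agree at infinitely many points are identical, and both sides
are analytic for all real ${\cal L}$. We conclude that
\begin{equation}\label{Dlim}
D_\alpha\big|_{d=3}=\lim_{d\to3}\frac{B^{(1)}_\alpha}{d-3}.
\end{equation}

\section{Values of the regularization parameters}\label{SecVIII}

For a geodesic of the Schwarzschild--Tangherlini spacetime,
\begin{equation}
v=\frac{\cal L}{\sqrt{r^2+{\cal L}^2}},\quad w=v^2,\quad u=1-w,\quad
e=\sqrt u\,{\cal E},\quad p=\sqrt u\,\dot r,\quad
{\cal N}=\frac{q^2\sqrt u}{r^{d-1}},
\end{equation}
all evaluated at $z$. In Schwarzschild coordinates the RP of Eq.~(\ref{main})
are
\begin{equation}\label{RPA}
A_{\pm t}=\pm\frac{q^2u\,\dot r}{2r^d},\qquad
A_{\pm r}=\mp\frac{q^2u\,{\cal E}}{2r^df},\qquad A_{\pm\varphi}=0,
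\end{equation}
\begin{equation}\label{RPB}
B^{(k)}_t=\frac{\cal N}r\,e\,p\,T_k,\qquad
B^{(k)}_r=\frac{\cal N}r\Big(R_k-\frac{p^2}fT_k\Big),\qquad
B^{(k)}_\varphi=\frac{{\cal N}p}v\,P_k .
\end{equation}
Recall that $\epsilon=d-3$ and
\[
H={}_2F_1\big(\tfrac12,\tfrac12;\tfrac d2;w\big),\qquad
Y={}_2F_1\big(\tfrac32,\tfrac12;\tfrac d2;w\big),\qquad
X=\frac{Y-\epsilon(Y-H)}u .
\]
The leading order is
\begin{equation}\label{order0}
T_0=-\tfrac14(\epsilon H+2uY),\qquad R_0=\tfrac14(uY-d\,H),\qquad
P_0=\tfrac14(H-uY).
\end{equation}
The next order is
\begin{subequations}\label{order1}
\begin{align}
T_1=\frac\epsilon{32}\Big\{&e^2\big[\epsilon(1-4w)H-(\epsilon+8w)uY\big]
+p^2\big[\epsilon(\epsilon+1+4u)H+(\epsilon+8u)uY\big]\nonumber\\
&+(d-1)\mu\big[2\epsilon Y+3(d+1)X\big]\Big\},\\
R_1=\frac\epsilon{96}\Big\{&3e^2\big[(2\epsilon+3+2w)uY
-(2\epsilon+3-\epsilon w)H\big]
+3p^2\big[(\epsilon^2+\epsilon+3+3\epsilon w)H+(\epsilon-3+6w)uY\big]
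\nonumber\\
&+(d-1)\mu\big[(17\epsilon+20)Y-12(\epsilon+1)H-2(d+1)X\big]\Big\},\\
P_1=\frac\epsilon{96}\Big\{&3e^2\big[(1+\epsilon-3\epsilon w)H
-(1+\epsilon+6w)uY\big]
+3p^2\big[(1-2w)uY-(1+\epsilon w)H\big]\nonumber\\
&-(d-1)\mu\big[(7\epsilon+10)(X-Y)+18wX\big]\Big\}.
\end{align}
\end{subequations}

{\em Five dimensions} ($d=3$). Here $L=l+1$, $H=(\arcsin v)/v$ and
$Y=u^{-1/2}$. Since $B^{(1)}_\alpha=0$,
\begin{equation}
F^{\rm self}_\alpha=\sum_{l=0}^\infty\left[F^l_{\pm\alpha}-A_{\pm\alpha}L^2
-B^{(0)}_\alpha L\right]-D_\alpha .
\end{equation}
By Eq.~(\ref{Dlim}), $D_\alpha$ has the form (\ref{RPB}) with $T_k,R_k,P_k$
replaced by
\begin{subequations}\label{D5}
\begin{align}
T_*&=\tfrac14\left[\sqrt u\,(up^2-we^2)+3\mu u^{-3/2}\right],\\
R_*&=\tfrac1{96}\left\{3\sqrt u\left[(3+2w)e^2-3(1-2w)p^2\right]
-(9f+24\mu)H+8\mu(3-5w)u^{-3/2}\right\},\\
P_*&=\tfrac1{96}\left\{3fH-3\sqrt u\left[(1+6w)e^2-(1-2w)p^2\right]
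-56\mu w\,u^{-3/2}\right\}.
\end{align}
\end{subequations}
Subtracting only the terms that grow with $l$ thus produces a convergent sum,
but in general not the self-force.

{\em Six dimensions} ($d=4$). Here $L=l+3/2$ and $\epsilon=1$. In terms of the
complete elliptic integrals $\hat K(w)$ and $\hat E(w)$,
\[
H=\frac{4(\hat E-u\hat K)}{\pi w},\qquad Y=\frac{4(\hat K-\hat E)}{\pi w},
\qquad X=\frac Hu .
\]
The self-force is
\begin{equation}
F^{\rm self}_\alpha=\sum_{l=0}^\infty\left[F^l_{\pm\alpha}
-\frac{L^2-1/4}3\Big(A_{\pm\alpha}L+B^{(0)}_\alpha
+\frac{B^{(1)}_\alpha}{L^2-1}\Big)\right].
\end{equation}

These values pass several independent checks.

(a) For $d=2$ we have $H=2\hat K/\pi$ and $uY=2\hat E/\pi$. Equations
(\ref{RPA})--(\ref{order0}) then give BO's values. Since
$Z_1=8/[(2l-1)(2l+3)]$, the quantity $8B^{(1)}_\alpha$ is the first
higher-order parameter of the four-dimensional theory. Its $t$ and $\varphi$
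components agree with \cite{HOW}, and for circular orbits its $r$ component
agrees with \cite{DMW}.

(b) The overall factor $\epsilon$ in Eqs.~(\ref{order1}) is not put in by hand.
It results from cancellations among all the terms of Eqs.~(\ref{Ej}),
(\ref{Ev}) and (\ref{Exi}). It is what the separate argument of Appendix
\ref{AppA} requires.

(c) For a static charge with $d=3$ one has $v=p=0$, $e=\sqrt f$ and
$\kappa=(2\mu-1)/e$. Equation (\ref{general}) gives
$B^{(1)}_r=-3q^2\mu^2(1+f)/(32r^3f^2)$. At large $r$ this is
$-3q^2r_h^4/(16r^7)$, which matches the logarithmic dependence on the particle's
radius in Eq.~(1.6) of \cite{BPN}.

(d) For radial motion in flat space, $\Phi=qS^{-\nu}/(d-1)$ exactly. On the
sphere $r=1$ one has $S=\rho^2(1+p^2\rho^2/4)$ and $S_{,t}=ep\rho^2$. Equation
(\ref{gamma}) then gives $B^{(1)}_t=q^2\epsilon(d^2-1)ep^3/32$ for every $d$,
in agreement with $T_1$.

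\section{Concluding remarks}\label{SecIX}

Equation (\ref{main}), with the values of Sec.~\ref{SecVIII}, determines the
scalar self-force from the modes of the full field on any geodesic around a
five- or six-dimensional Schwarzschild black hole. In higher dimensions the
same two orders are the leading subtraction terms. The others follow by
continuing the recursion (\ref{rec}), which we have not done explicitly. In
even dimensions nothing else is needed. In odd dimensions from seven up,
$D_\alpha$ depends in general on the convention chosen for $\Phi^S$. We have
reduced it to the local average (\ref{odd}), but have not evaluated that
average.

The vanishing of $D_\alpha$ found by BO is thus a property of all even
dimensions. It holds because the singular terms contribute only odd powers of
$\hat L$ to the partial sums. In odd dimensions it fails, even when there is no
logarithm.

Two of the results also add to the four-dimensional theory. Equation
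(\ref{even}) applies to multipolar particles and to derivatives of any order,
in any spacetime. Equation (\ref{general}) gives the $O(L^{-2})$ parameter for
accelerated planar motion in any spherically symmetric spacetime, including
time-dependent ones. The electromagnetic and gravitational fields are covered
by Sec.~\ref{SecV}, but their RP values in higher dimensions remain to be
calculated.

\appendix

\section{Derivation of the form of $\Phi^S$}\label{AppA}

Let $\sigma$ be Synge's world function. For even $d$ the singular field is the
worldline integral of $U_H\delta^{(d/2-1)}(\sigma)+V_H\Theta(\sigma)$. For odd
$d$ it is the $\lambda$-derivative, at $\lambda=d/2$, of the integral of
$U_H(2\sigma)_+^{-\lambda}$. Here $U_H$ and $V_H$ are smooth Hadamard
coefficients, in which we absorb numerical factors \cite{HTF}.

As a function of $\tau$, $2\sigma(x,z(\tau))$ has a nondegenerate maximum equal
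to $S(x)$. By the Morse lemma with parameters, $2\sigma=S-\eta^2$ for a smooth
coordinate $\eta$ replacing $\tau$. For any smooth $\phi$,
\begin{equation}
\int\phi(x,\eta)\,\frac{(S-\eta^2)_+^{-\lambda}}{\Gamma(1-\lambda)}\,d\eta
=S^{1/2-\lambda}\int\phi(x,\sqrt S\,y)\,
\frac{(1-y^2)_+^{-\lambda}}{\Gamma(1-\lambda)}\,dy .
\end{equation}
Only the even part of $\phi$ contributes, so the last integral is smooth in $x$
and $S$. It is also entire in $\lambda$. For even $d$, the values $\lambda=d/2$
and $\lambda=0$ give the two terms of the propagator, and hence
Eq.~(\ref{form}) with $\hat g=0$. For odd $d$, the $\lambda$-derivative adds
$S^{-\nu}\ln S$ times a smooth function. The integral of $y^{2i}$ is
$\Gamma(i+\frac12)/\Gamma(i+\frac32-\lambda)$, which vanishes at $\lambda=d/2$
for $i<\nu$. That smooth function therefore contains a factor $S^\nu$, and
Eq.~(\ref{form}) follows again.

Now take a geodesic in vacuum. Let ${\cal R}_2=R_{0i0j}x^ix^j$ and
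${\cal R}_3=R_{0i0j;k}x^ix^jx^k$. Both are harmonic polynomials, by the field
equations and the Bianchi identity. The Fermi metric has
\[
-g_{00}=1+{\cal R}_2+\tfrac13{\cal R}_3+\cdots,\qquad
g_{ij}=\delta_{ij}-\tfrac13R_{ikjl}x^kx^l-\tfrac16R_{ikjl;m}x^kx^lx^m+\cdots,
\]
and $g_{0i}=O(S)$. Hence
$\ln\sqrt{-g}=\frac13{\cal R}_2+\frac1{12}{\cal R}_3+O(S^2)$. The gradient of
$\sqrt S$ is the unit radial vector, so off the worldline
\begin{equation}
\Box S^{-\nu}=-2\nu S^{-\nu-1}\left[\tfrac23{\cal R}_2+\tfrac14{\cal R}_3
+O(S^2)\right],\qquad
\Box(S^{-\nu}{\cal R}_n)=-\nu S^{-\nu-1}\left[4n{\cal R}_n+O(S^2)\right].
\end{equation}
Cancelling these terms gives the coefficients $-1/6$ and $-1/24$ in
Eq.~(\ref{Fermi}).

To see that the result is unique, let $h_i$ be a homogeneous harmonic
polynomial of degree $i$. The flat Laplacian maps $S^{n-\nu}h_i$ to
$4(n-\nu)(n+i)S^{n-\nu-1}h_i$. Through cubic order, the only freedom is
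therefore at $d=3$, where $\Phi^S$ could contain terms $h_0+h_1$. Terms
$(h_0+h_1)\ln S$ are excluded, since nothing could cancel their Laplacians,
which are proportional to $h_0/S$ and $h_1/S$. Because $\Phi^S$ is constructed
locally and covariantly, dimensional analysis makes $h_0$ a scalar linear in the
Riemann tensor, and $h_1$ a vector linear in its gradient. The only other
tensors available are the metric and $\dot z^\alpha$. All such contractions
vanish in vacuum. This proves Eq.~(\ref{Fermi}). In particular, the
five-dimensional self-force on a geodesic does not depend on the length scale in
the logarithm.

\section{Interchangeability of the radial limit and the angular integral}
\label{AppB}

After integration by parts on the sphere, the $l$-mode of
${\cal P}S^{-\lambda}$ is a finite sum of $t$- and $r$-derivatives of integrals
\begin{equation}
I(t,r;\lambda)=\int\phi(t,r,n)\,S^{-\lambda}\,dn,
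\end{equation}
with $\phi$ smooth and supported near $z$. The worldline is transverse to the
spheres. The Morse lemma therefore gives $S=\eta(t,r)^2+|\zeta|^2$, where
$\zeta\in\mathbb R^d$ are angular coordinates and $\eta$ has a simple zero on
the projected worldline. Integrating over the direction of $\zeta$ and setting
$y=|\zeta|^2$, we get
\[
I=\int_0^{y_0}\tilde\phi(t,r,y)\,y^{d/2-1}(\eta^2+y)^{-\lambda}dy,
\]
with $\tilde\phi$ smooth.

Expand $\tilde\phi$ in powers of $y$. If the expansion is carried far enough,
the remainder contributes a function with any prescribed number of continuous
derivatives, holomorphic for ${\rm Re}\,\lambda<\nu+1$. Each power contributes,
with $c=d/2+i$ and $\eta^2<y_0$,
\begin{equation}
\int_0^{y_0}\frac{y^{c-1}dy}{(\eta^2+y)^\lambda}
=\frac{\Gamma(c)\Gamma(\lambda-c)}{\Gamma(\lambda)}\,|\eta|^{2c-2\lambda}
+\sum_{n\ge0}\binom{-\lambda}{n}\frac{y_0^{c-\lambda-n}}{c-\lambda-n}\,
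\eta^{2n}.
\end{equation}
Hence $I=I_1+|\eta|^{d-2\lambda}I_2$. Both $I_1$ and $I_2$ are as
differentiable as required, and they are holomorphic in $\lambda$ unless
$\lambda-d/2$ is an integer.

At $\lambda=\nu$ the second term is $|\eta|I_2$. For odd $d$, $I_2$ vanishes at
$\lambda=0$, so the $\lambda$-derivative of the second term there is $|\eta|^d$
times a regular function. In both cases this term is ${\rm sgn}\,\eta$ times a
regular function. Each of its derivatives then has finite and opposite limits on
the two sides. The mean of the two limits of a derivative of $I$ is thus the
same derivative of $I_1$.

For sufficiently negative ${\rm Re}\,\lambda$ the second term does not
contribute at $\eta=0$, and one may differentiate under the integral sign. The
derivative of $I_1$ at $z$ is then an ordinary integral over the sphere through
$z$. Its value at $\lambda=\nu$, or near $\lambda=0$, is the analytic
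continuation of that integral, as asserted in Sec.~\ref{SecV}.

\section{Validity of the large-$\lowercase{l}$ expansion}\label{AppC}

\subsection{The mode functions}

We use the theorem on propagation of singularities \cite{Hormander}. For a
solution of a wave equation, the part of the wave front set lying outside that
of the source consists of null covectors, and it is invariant under the null
geodesic flow.

Cut $j$ off smoothly outside a short interval around $z$. Let $\Phi^{\rm loc}$
be the retarded solution with this source, in the product of $S^d$ with a small
causal diamond of $h_{ab}$. The wave front set of the source consists of
covectors orthogonal to the worldline, and none of these is null. Since
$\Phi^{\rm loc}$ vanishes in the past, it is smooth off the worldline.

Near the sphere through $z$, the difference $\Phi-\Phi^{\rm loc}$ solves the
homogeneous equation and is smooth off the worldline. A singularity on the
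worldline would leave it along a null geodesic, so there is none. The modes of
the difference therefore decay faster than any power of $l$, and it suffices to
consider $\Phi^{\rm loc}$.

Truncate the series (\ref{ansatz}). Since ${\cal O}_0\ge\eta^2+uL^2$, the
residual in Eq.~(\ref{2D}) is $O(L^{-M})$ together with its first $M$
derivatives, uniformly in $m$. The integer $M$ can be made arbitrarily large by
keeping more terms. Each $\psi_n$ is local in $s$, so the truncated series
vanishes before the source is switched on. Its difference from the retarded mode
thus solves Eq.~(\ref{2D}) with a small source and zero initial data.

For this difference, use the energy with density
$|\psi_{,s}|^2+|\psi_{,\xi}|^2+L^2|\psi|^2$, weighted with powers of $\Xi$. The
constants in the energy inequality are independent of $L$, because $L^2$ is a
constant coefficient. The same holds after differentiating the equation.
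Gr\"onwall's and Sobolev's inequalities then make the difference, and its first
derivatives, smaller than any prescribed power of $1/L$. The argument applies
equally to the advanced solution, and it is uniform over compact families of
worldlines.

\subsection{The average over $m$}

The function $c_l=\langle{\rm e}^{im\theta}\rangle$ obeys
$\sin\theta\,[c_{l,\theta\theta}+(L^2-\nu^2)c_l]
+2\nu\cos\theta\,c_{l,\theta}=0$. In terms of Fourier coefficients, this says
that for every function $\phi$
\begin{equation}\label{Stein}
\big\langle(L^2-\nu^2-m^2)(\phi_+-\phi_-)-2\nu m\,(\phi_++\phi_-)\big\rangle=0,
\qquad \phi_\pm=\phi(y\pm1/L).
\end{equation}
We use this identity in the manner of Stein's method. For smooth $\phi$, Taylor
expansion expresses $\langle(1-y^2)\phi_{,y}-2\nu y\phi\rangle$ as a series in
$L^{-2}$, starting at first order. Its coefficients are averages of derivatives
of $\phi$ multiplied by polynomials.

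Given a smooth function $F$ on $[-1,1]$, let $F_0$ be its mean with weight
$(1-y^2)^{\nu-1}$. The function
\[
\phi=(1-y^2)^{-\nu}\int_{-1}^y(1-\tilde y^2)^{\nu-1}
\left[F(\tilde y)-F_0\right]d\tilde y
\]
is smooth up to both endpoints and satisfies
$(1-y^2)\phi_{,y}-2\nu y\phi=F-F_0$. Extend it smoothly beyond the endpoints.
Then $\langle F\rangle-F_0$ is a series in $L^{-2}$ of averages of other smooth
functions. Iterating gives a complete asymptotic expansion of
$\langle F\rangle$ in $L^{-2}$. Each coefficient depends continuously on
finitely many derivatives of $F$. For $F=(1-wy^2)^{-1/2}$ with $w<1$, we may
therefore average the power series in $y$ term by term.

Write $\langle y^{2i}\rangle=M_i\big[1+\sum_{n\ge1}\Delta^{(n)}_iL^{-2n}\big]$,
and take $\phi=y^{2i-1}$ in Eq.~(\ref{Stein}). The leading order gives
$M_i=(1/2)_i/(d/2)_i$, and hence the function $H$. The next order gives
\begin{equation}
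\Delta^{(1)}_i-\Delta^{(1)}_{i-1}=-\nu^2-\tfrac43\nu(i-1),\qquad
\Delta^{(1)}_i=-\nu^2i-\tfrac23\nu\,i(i-1).
\end{equation}
At higher orders, $\Delta^{(n)}_i-\Delta^{(n)}_{i-1}$ is a combination of
lower-order $\Delta$'s. Its coefficients are polynomials in $i$, because the
denominators of the ratios $M_{i-n}/M_{i-1}$ cancel against the binomial
coefficients from $\phi_\pm$. Since $\Delta_0^{(n)}=0$, each $\Delta^{(n)}_i$ is
a polynomial in $i$. Replacing $2i$ by $\vartheta$ gives Eq.~(\ref{avg}).

\section{Evaluation on a geodesic}\label{AppD}

For the metric (\ref{ST}),
\begin{equation}
U=\tfrac14(d^2\mu-1),\qquad K=\tfrac12d(d+1)\mu-1,\qquad
\mu'=-2\nu p\mu,\qquad \mu_{,\xi}=-2\nu e\mu .
\end{equation}
With $\xi$ increasing outward, $e^2-p^2=f$ and
\begin{equation}\label{frame}
\partial_t=(e\,\partial_s-p\,\partial_\xi)/r,\qquad
\partial_r=(e\,\partial_\xi-p\,\partial_s)/(rf).
\end{equation}
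The projection of a geodesic extremizes $\int(r^2+{\cal L}^2)^{1/2}ds$, so that
$\kappa=-\frac12\partial_\xi\ln(r^2+{\cal L}^2)$. Using this and the constancy
of ${\cal E}$ and ${\cal L}$, we find
\begin{equation}
\kappa=-ue,\qquad a=p\left(w-\tfrac{1+\epsilon}2\right),\qquad b=-pu,\qquad
e'=pwe,\qquad p'=we^2-\nu\mu .
\end{equation}
On functions of $w$, $d/ds=-p\,u\vartheta$.

Let $(\alpha\,|\,\beta)$ stand for $\alpha X+\beta(X-Y)$. Equation (\ref{hyp})
says that $(w\,|-1)=\epsilon G$, and it implies the differentiation rule
\begin{equation}
u\vartheta\,(\alpha\,|\,\beta)=\big(u\vartheta\alpha+3w(\alpha+\beta)\;\big|\;
u\vartheta\beta-\epsilon\alpha-(\epsilon+u)\beta\big).
\end{equation}
Repeated use of this rule gives
\begin{align*}
uX_1&=(3w\,|-\epsilon),\\
u^2X_2&=\big(w[6-3\epsilon+9w]\;\big|\;\epsilon[\epsilon+1-6w]\big),\\
u^3X_3&=\big(w[12-3\epsilon+3\epsilon^2+33(2-\epsilon)w+27w^2]\;\big|
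-\epsilon[(\epsilon+1)^2+7(1-2\epsilon)w+27w^2]\big).
\end{align*}
The quantities entering Eqs.~(\ref{Ej}), (\ref{Ev}) and (\ref{Exi}) become
\begin{align*}
Q&=\big(-3-3(d-1)w\;\big|\;d\big)+\mu d\,(3\,|\,d-2)+e^2u\,(3\,|-\epsilon),\\
\Lambda-Q&=p^2\big(3(1+\epsilon)^2+3(1-\epsilon)w\;\big|\;
\epsilon[w-2-3\epsilon]\big),\qquad
\Lambda_\kappa=-2e\,(3\,|-\epsilon).
\end{align*}
The derivative $\vartheta Q$ is taken at fixed $\kappa$. The last term of $Q$
therefore contributes $e^2\big(w[15-3\epsilon]\;\big|\;
\epsilon[\epsilon-2-3w]\big)$ to it.

We substitute these expressions, eliminate constant terms using
$1=e^2-p^2+\mu$, and collect the coefficients of $e^2$, $p^2$ and $\mu$. In each
coefficient, the part that survives at $\epsilon=0$ is a multiple of
$(w\,|-1)=\epsilon G$. A common factor $\epsilon$ thus appears:
\begin{align}
E_j&=6\epsilon\left\{e^2(H-uY)-p^2\left[(d-2)H+uY\right]
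-(d-1)\mu\,(2Y-H)\right\},\\
E_v&=\epsilon\left\{3e^2\left[G+uY-(1+w)X\right]-3p^2(G+wY)
+(d-1)\mu\left[3G-7(X-Y)\right]\right\},\\
E_\xi&=\epsilon e\left\{3ue^2(2wY+\epsilon G)-9up^2(\epsilon H+2uY)
+(d-1)\mu\left[3G-2(d+1)(X-Y)-9uX\right]\right\}.
\end{align}
Equations (\ref{general}) and (\ref{Bs}) now require at most one more
differentiation, with ${\cal N}'/{\cal N}=p(1-d+w)$ and
$2a-b=p(w-\epsilon)$. Define $R_k$, $P_k$ and $T_k$ by
\[
B^{(k)}_\xi={\cal N}eR_k,\qquad B^{(k)}_\varphi={\cal N}pP_k/v,\qquad
B^{(k)}_s={\cal N}p\,(T_k+R_k).
\]
The results are Eqs.~(\ref{order0}) and (\ref{order1}). Finally,
Eq.~(\ref{frame}) converts these components, and those of Eq.~(\ref{Axi}), into
Eqs.~(\ref{RPA}) and (\ref{RPB}).

\end{document}
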